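\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title{Entropy of Schur--Weyl Measures via Fischer's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schur--Weyl measure weights a Young diagram by the relative dimension of its isotypic component in $(\mathbb{C}^N)^{\otimes n}$. Confirming a conjecture of G.~Olshanski, S.~Mkrtchyan showed that the logarithm of the weight of a random diagram, divided by $\sqrt n$, tends to a constant in probability when $\sqrt n/N\to c>0$, $c\neq1$. We give a short proof based on Fischer's determinant inequality. The proof also covers $c=1$, and it identifies the constant with an integral of the entropy of the discrete sine process.
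\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The symmetric group $S_n$ acts on $(\mathbb{C}^N)^{\otimes n}$ by permutations of the factors. By Schur--Weyl duality, the isotypic components $E_\lambda$ of this action are labeled by the set $\mathbb{Y}^n_N$ of Young diagrams that have $n$ cells and no more than $N$ rows. Their dimensions add up to $N^n$, so
\begin{equation*}
\mathbb{P}^n_N(\lambda)=\frac{\dim E_\lambda}{N^n}
\end{equation*}
is a probability measure on $\mathbb{Y}^n_N$, known as the Schur--Weyl measure.

Write $\mathfrak{h}(\phi)$ for the entropy per site of the discrete sine process of density $\phi/\pi$ (see Section \ref{sec:sine}). Our purpose is to give a short proof of the following theorem.

\begin{theorem}
\label{thm:main}
Let $c>0$. The number
\begin{equation}
\label{eq:Hc}
H_c=\int_{c-2}^{c+2}\mathfrak{h}\left(\arccos\frac{c+a}{2\sqrt{1+ca}}\right)da
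\end{equation}
is positive, and for every $\varepsilon>0$
\begin{equation*}
\lim_{\substack{n,N\to\infty\\ \sqrt n/N\to c}}
\mathbb{P}^n_N\left\{\lambda\in\mathbb{Y}^n_N:
\left|-\frac1{\sqrt n}\ln\frac{\dim E_\lambda}{N^n}-H_c\right|<\varepsilon\right\}=1.
\end{equation*}
\end{theorem}

Convergence to a constant was conjectured by G.~Olshanski. It was proven for $c\ne1$ by S.~Mkrtchyan \cite[Theorem 1.1]{M14}, with a different expression for $H_c$.

\subsection{Entropy of Plancherel-type and determinantal measures}

The corresponding statement for the Plancherel measure was conjectured by Vershik and Kerov \cite{VK85} and proven by A.~Bufetov \cite{Bu}. The proof in \cite{M14}, which is the only earlier one we know of for the Schur--Weyl measures, follows Bufetov's plan. It starts from a variational formula \cite{M12} expressing $\ln\mathbb{P}^n_N(\lambda)$ through the deviation of $\lambda$ from Biane's limit shape \cite{Bia}. That formula contains a nonlocal Sobolev norm. Controlling it takes saddle point estimates of a correlation kernel in the bulk and at the edges, bounds on the decay of correlations, and the complex-analytic depoissonization of \cite{BOO}. The value $c=1$ is excluded because one edge then behaves differently. Recently Aggarwal and Elboim \cite{AE} used the variational formula of \cite{VK85} to settle the analogous question for the largest dimension of an irreducible representation of $S_n$.

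We keep two ideas from \cite{Bu,M14}: passing to a determinantal process by poissonization, and reducing the theorem to a law of large numbers for local patterns. None of the tools listed in the previous paragraph is needed. The reduction comes instead from Fischer's inequality, and the only asymptotic information we use about the kernel is its pointwise limit, with no rate and no uniformity.

That the entropy of a determinantal measure is governed by its local limit was shown by A.~M\'esz\'aros \cite{Mes}, for tight, locally convergent sequences of finite projection matrices. His theorem concerns the Shannon entropy, that is, the mean of the kind of random variable studied here, and is proven by revealing the sites in random order. We do not use it.

\subsection{Outline of the paper}

Section \ref{sec:background} lists the standard facts that we quote; everything else is proven. In Section \ref{sec:poisson} we encode $\lambda$ by an $N$-point set $X$ of integers. Up to a factor of order $N$, the weight $\mathbb{P}^n_N(\lambda)$ is then the principal minor $\det K_X$ of a projection $K$ which is locally close to a sine kernel. We cut the integers into blocks $B_j$ of fixed length $m$ and prove a law of large numbers for sums over blocks.

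The key step is in Section \ref{sec:estimates}. Fischer's inequality gives
\begin{equation*}
\det K_X\le Q(X):=\prod_j\det\left(K_{X\cap B_j}+\tfrac1mI\right).
\end{equation*}
The left side has total mass $1$. Since each $K_{B_j}$ is nearly a projection, the right side has total mass at most $e^{\delta N}$, where $\delta\to0$ as $m\to\infty$. Hence for typical $X$ the inequality loses at most a factor $e^{2\delta N}$. In Section \ref{sec:proof} we finish by applying the law of large numbers to $\ln Q(X)$.

\section{Background}
\label{sec:background}

\subsection{Dimensions and random words}

Let $\mathbb{Z}_+=\{0,1,2,\dots\}$. The map
\begin{equation*}
\lambda\mapsto\mathcal{P}(\lambda)=\{x_1,\dots,x_N\},\qquad x_i=\lambda_i+N-i,
\end{equation*}
is a bijection from diagrams with at most $N$ rows to $N$-point subsets of $\mathbb{Z}_+$. The diagram $\lambda$ has $k=\sum x_i-\binom N2$ cells. The space $E_\lambda$ is the tensor product of the irreducible representations of $S_k$ and $GL(N,\mathbb{C})$ labeled by $\lambda$, so the dimension formulas of Frobenius and Weyl \cite{FH} give
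\begin{equation}
\label{eq:dim}
\dim E_\lambda=\frac{k!}{0!\,1!\cdots(N-1)!}\cdot\frac{\prod_{i<j}(x_i-x_j)^2}{x_1!\cdots x_N!}.
\end{equation}

Take an infinite sequence of independent uniform letters from $\{1,\dots,N\}$, and let $\lambda^{(k)}$ be the shape assigned to the first $k$ letters by the Robinson--Schensted--Knuth correspondence \cite{Ful}. Then $\lambda^{(k)}$ has law $\mathbb{P}^k_N$, and $\lambda^{(k+1)}$ is $\lambda^{(k)}$ with one cell added. Moreover, $\lambda^{(k)}_1$ is the largest length of a weakly increasing subsequence of the first $k$ letters. We write $X_k=\mathcal{P}(\lambda^{(k)})$.

\subsection{Principal minors and determinantal processes}

For a matrix $T$ and a finite set $A$ of indices, $T_A$ is the principal submatrix on $A$, and $\det T_\emptyset=1$. Every finite matrix satisfies
\begin{equation}
\label{eq:minors}
\sum_A t^{|A|}\det T_A=\det(I+tT).
\end{equation}
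If $T$ is positive semidefinite, Fischer's inequality \cite[Section 7.8]{HJ} states that
\begin{equation}
\label{eq:Fischer}
\det T_{A\cup B}\le\det T_A\,\det T_B\qquad\text{whenever }A\cap B=\emptyset.
\end{equation}

Let $T$ be a real symmetric matrix indexed by a finite or countable set, with $0\le T\le I$. There is a random subset $Y$ of the index set, unique in law, such that $\Prob(A\subset Y)=\det T_A$ for all finite $A$ \cite{Ly}. It is called the determinantal process with kernel $T$, and we denote expectation with respect to it by $\mathbb{E}_T$. If $T$ is a projection of finite rank $N$, then $|Y|=N$ almost surely, so $\Prob(Y=A)=\det T_A$ when $|A|=N$. For a finite set $B$, the process $Y\cap B$ is determinantal with kernel $T_B$. By inclusion--exclusion, its probabilities are polynomials in the entries of $T_B$.

\subsection{The discrete sine process and its entropy}
\label{sec:sine}

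For $\phi\in[0,\pi]$, the discrete sine process is the determinantal process on $\mathbb{Z}$ with kernel
\begin{equation*}
S^\phi(x,y)=\frac1{2\pi}\int_{-\phi}^{\phi}e^{\mathrm{i}(x-y)\theta}\,d\theta.
\end{equation*}
This kernel is an orthogonal projection in $\ell^2(\mathbb{Z})$, with $S^\phi(x,x)=\phi/\pi$ and $|S^\phi(x,y)|\le 1/(\pi|x-y|)$ for $x\neq y$. Let $S^\phi_m$ be its restriction to $m$ consecutive sites, let $p$ be the law of the process with kernel $S^\phi_m$, and put
\begin{equation*}
\mathfrak{h}_m(\phi)=-\frac1m\sum_Yp(Y)\ln p(Y)\in[0,\ln2],
\qquad
\mathfrak{h}(\phi)=\lim_{m\to\infty}\mathfrak{h}_m(\phi).
\end{equation*}
The limit exists because the process is stationary and entropy is subadditive. For $\phi=0$ and $\phi=\pi$ the process is deterministic and $\mathfrak{h}(\phi)=0$.

\section{Poissonization and depoissonization}
\label{sec:poisson}

From now on we fix $c>0$ and an arbitrary sequence of pairs $(n,N)$ with $N\to\infty$ and $\sqrt n/N\to c$. Unless stated otherwise, limits are taken along this sequence with all other parameters fixed.

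\subsection{The poissonized measure and its kernel}

Put $\gamma=n/N$ and $w(x)=\gamma^x/x!$. Let $P_0,P_1,\dots$ be the orthonormal polynomials for the weight $w$ on $\mathbb{Z}_+$ (the Charlier polynomials), and set
\begin{equation*}
\psi_k=P_k\sqrt w,\qquad K(x,y)=\sum_{k=0}^{N-1}\psi_k(x)\psi_k(y).
\end{equation*}
Thus $K$ is an orthogonal projection of rank $N$ in $\ell^2(\mathbb{Z}_+)$. Let $\tau$ be a Poisson variable with mean $n$, independent of the letters. By Stirling's formula,
\begin{equation}
\label{eq:Stirling}
\ln\Prob(\tau=n)=O(\ln n)=o(N).
\end{equation}
The next lemma is due to Johansson \cite{Joh01}; see also \cite[Lemma 4.2]{BO}.

\begin{lemma}
\label{lem:Charlier}
The set $X_\tau$ is the determinantal process with kernel $K$. In particular,
\begin{equation}
\label{eq:minor}
\mathbb{P}^n_N(\lambda)=\frac{\det K_{\mathcal{P}(\lambda)}}{\Prob(\tau=n)}\qquad\text{for }\lambda\in\mathbb{Y}^n_N.
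\end{equation}
\end{lemma}

\begin{proof}
Let $X=\{x_1,\dots,x_N\}=\mathcal{P}(\lambda)$, where $\lambda$ has $k=\sum x_i-\binom N2$ cells. By \eqref{eq:dim},
\begin{equation*}
\Prob(X_\tau=X)=e^{-n}\frac{n^k}{k!}\,\frac{\dim E_\lambda}{N^k}
=\mathrm{const}\cdot\prod_{i<j}(x_i-x_j)^2\prod_iw(x_i),
\end{equation*}
with a constant independent of $X$. By the Vandermonde formula, $\det K_X=(\det[\psi_{j-1}(x_i)]_{i,j=1}^N)^2$ has the same form. Both are probability distributions on $N$-point sets, so they coincide.
\end{proof}

\subsection{The local limit of the kernel}

For $u>0$ let
\begin{equation*}
\sigma_u(\theta)=u+c^2-2c\sqrt u\cos\theta,
\end{equation*}
and let $\phi(u)\in[0,\pi]$ be half the length of the symmetric interval $\{\theta\in[-\pi,\pi]:\sigma_u(\theta)<1\}$. The range of $\sigma_u$ is $[(\sqrt u-c)^2,(\sqrt u+c)^2]$, whence
\begin{equation}
\label{eq:phi}
\phi(u)=\arccos\frac{u+c^2-1}{2c\sqrt u}\in(0,\pi)\qquad\text{if }(1-c)^2<u<(1+c)^2,
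\end{equation}
and $\phi(u)\in\{0,\pi\}$ otherwise.

Convergence to the sine kernel is obtained by the saddle point method in \cite[Section 3]{M14}, following \cite{BK}. We use instead the idea of Borodin and Olshanski \cite{BO} of treating $K$ as a spectral projection of a difference operator.

\begin{lemma}
\label{lem:sine}
If $x\in\mathbb{Z}_+$ varies so that $x/N\to u>0$, then $K_{\{x,\dots,x+m-1\}}\to S^{\phi(u)}_m$ for every $m$.
\end{lemma}

\begin{proof}
The $\psi_k$ form an orthonormal basis of $\ell^2(\mathbb{Z}_+)$. Indeed, if $\psi$ is orthogonal to all of them, then the entire function $\sum_y\psi(y)\sqrt{w(y)}\,\zeta^y$ vanishes at $\zeta=1$ with all its derivatives, so $\psi=0$.

Since $\gamma w(y)=(y+1)w(y+1)$, the operator on polynomials
\begin{equation*}
DP(y)=(y+\gamma)P(y)-\gamma P(y+1)-yP(y-1)
\end{equation*}
is symmetric for the weight $w$. It sends $y^k$ to $ky^k$ plus terms of lower degree, so $DP_k=kP_k$. Equivalently, $J\psi_k=\frac kN\psi_k$, where $J$ is the symmetric tridiagonal matrix with
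\begin{equation*}
J(y,y)=\frac{y+\gamma}N,\qquad J(y,y+1)=-\frac{\sqrt{\gamma(y+1)}}N.
\end{equation*}
At bounded distance from $x$ these entries tend to $u+c^2$ and $-c\sqrt u$, which are the Fourier coefficients of $\sigma_u$.

Let $v$ be a real unit vector supported on $\{0,\dots,m-1\}$. Put $\hat v(\theta)=\sum_yv(y)e^{\mathrm{i}y\theta}$ and $v_x(y)=v(y-x)$, and let $\mu$ be the probability measure with mass $\langle v_x,\psi_k\rangle^2$ at $k/N$ for each $k\ge0$. For every integer $r\ge0$ the vector $J^rv_x$ is supported within bounded distance from $x$, and Parseval's identity gives
\begin{equation*}
\int s^r\,d\mu(s)=\langle J^rv_x,v_x\rangle\longrightarrow\frac1{2\pi}\int_{-\pi}^{\pi}\sigma_u(\theta)^r|\hat v(\theta)|^2\,d\theta.
\end{equation*}
The limits are the moments of the image of $|\hat v|^2d\theta/2\pi$ under $\sigma_u$. This image has compact support, so $\mu$ converges to it weakly. It has no atoms, so
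\begin{equation*}
\langle Kv_x,v_x\rangle=\mu\big((-\infty,1)\big)\longrightarrow\frac1{2\pi}\int_{-\phi(u)}^{\phi(u)}|\hat v(\theta)|^2\,d\theta=\langle S^{\phi(u)}v,v\rangle.
\end{equation*}
The lemma follows by polarization.
\end{proof}

\subsection{A law of large numbers for blocks}

Fix an integer $R>(1+c)^2$ with $e^2c^2R<(R-1)^2$. The usual first moment bound for increasing subsequences confines $X_n$ to a window of length $RN$.

\begin{lemma}
\label{lem:window}
With probability tending to $1$ we have $X_n\subset[0,RN)$.
\end{lemma}

\begin{proof}
If the inclusion fails, the first $n$ letters contain a weakly increasing subsequence of length $r=(R-1)N$. The expected number of such subsequences is
\begin{equation*}
\binom nr\binom{N+r-1}{r}N^{-r}\le\left(\frac{en}{r}\cdot\frac{eRN}{r}\cdot\frac1N\right)^r=\left(\frac n{N^2}\cdot\frac{e^2R}{(R-1)^2}\right)^r\longrightarrow0.\qedhere
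\end{equation*}
\end{proof}

Given $m\ge1$, cover the window by the blocks
\begin{equation*}
B_j=\{jm,\dots,jm+m-1\},\qquad0\le j<b=\lceil RN/m\rceil,
\end{equation*}
and let $W$ be their union. Sums and products over $j$ run over this range, and each block is identified with $B_0$ by translation. Let $\mathcal{C}_m$ be the compact set of real symmetric matrices $T$ indexed by $B_0$ with $0\le T\le I$. For any continuous $\Phi:\mathcal{C}_m\to\mathbb{R}$, Lemma \ref{lem:sine} and bounded convergence give
\begin{equation}
\label{eq:Riemann}
\frac1N\sum_j\Phi(K_{B_j})=\frac1m\int_0^{bm/N}\Phi\big(K_{B_{\lfloor uN/m\rfloor}}\big)\,du\longrightarrow\frac1m\int_0^R\Phi\big(S^{\phi(u)}_m\big)\,du.
\end{equation}

Laws of large numbers for local patterns appear in \cite{Bu,M14,Laz}. For disjoint blocks no decay of correlations is needed, since Fischer's inequality gives the covariances a sign. We depoissonize by comparing nearby values of $n$, in the spirit of \cite{Joh98}.

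\begin{proposition}
\label{prop:LLN}
Let $f(T,Y)$ be a real function of $T\in\mathcal{C}_m$ and $Y\subset B_0$ which is continuous in $T$. Put $\bar f(T)=\mathbb{E}_Tf(T,Y)$ and $F(X)=\sum_jf(K_{B_j},X\cap B_j)$. Then
\begin{equation*}
\frac{F(X_n)}N\longrightarrow\frac1m\int_0^R\bar f\big(S^{\phi(u)}_m\big)\,du\qquad\text{in probability.}
\end{equation*}
\end{proposition}

\begin{proof}
Let $M=\mathbb{E}F(X_\tau)$. By Lemma \ref{lem:Charlier} we have $M=\sum_j\bar f(K_{B_j})$. As $\bar f$ is continuous, \eqref{eq:Riemann} shows that $M/N$ has the stated limit.

Next we bound the variance of $F(X_\tau)$. Choose $C>0$ with $|f|\le C$. By M\"obius inversion, $f(K_{B_j},Y)=\sum_{A\subset Y}\alpha_j(A)$ with $|\alpha_j(A)|\le2^mC$. Group the terms according to $A\subset B_0$ and to the sign of $\alpha_j(A)$. This writes $F(X_\tau)$ as a signed sum of $2^{m+1}$ variables of the form
\begin{equation*}
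\sum_j\beta_j\mathbf{1}\{A_j\subset X_\tau\},\qquad A_j\subset B_j,\quad0\le\beta_j\le2^mC.
\end{equation*}
For $i\ne j$ the covariance of the indicators is $\det K_{A_i\cup A_j}-\det K_{A_i}\det K_{A_j}$, which is nonpositive by \eqref{eq:Fischer}. So each of these variables has variance at most $4^mC^2b$, and $\Var F(X_\tau)=O(N)$.

Finally, adding a cell to a diagram moves one point, which affects at most two blocks. Hence $|F(X_\tau)-F(X_n)|\le4C|\tau-n|$. Since $\tau$ and $X_n$ are independent, for every $\varepsilon>0$ we get
\begin{multline*}
\Prob\big(4C|\tau-n|\le\varepsilon N\big)\,\Prob\big(|F(X_n)-M|>2\varepsilon N\big)\\
\le\Prob\big(|F(X_\tau)-M|>\varepsilon N\big)=O(1/N)
\end{multline*}
by Chebyshev's inequality. The first factor has a positive limit by the central limit theorem, because $\sqrt n/N\to c$. Therefore the second factor tends to $0$.
\end{proof}

\section{Estimates of the minors of the kernel}
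\label{sec:estimates}

Put $t=\sqrt m$ and $\eta_m=(3+\ln m)/\sqrt m$. For $T\in\mathcal{C}_m$ and $Y\subset B_0$ define
\begin{equation*}
q(T,Y)=\det\left(T_Y+\tfrac1mI\right),\qquad z(T)=\ln\sum_{Y\subset B_0}t^{|Y|-\tr T}q(T,Y).
\end{equation*}
Adding $\frac1mI$ is the familiar way to regularize a log-determinant: $q\ge m^{-m}$, so $\ln q$ and $z$ are continuous in $T$.

\subsection{A single block}

\begin{lemma}
\label{lem:mass}
For all $m\geq 1$ and $\phi\in[0,\pi]$ we have $z(S^\phi_m)\le m\eta_m$.
\end{lemma}

\begin{proof}
Let $T=S^\phi_m$, with eigenvalues $\kappa_1,\dots,\kappa_m\in[0,1]$. By \eqref{eq:minors},
\begin{equation*}
z(T)=\sum_{i=1}^m\Big(\ln\big(1+t\kappa_i+\tfrac tm\big)-\kappa_i\ln t\Big)\le t+\sum_{i=1}^m\big(\ln(1+t\kappa_i)-\kappa_i\ln t\big).
\end{equation*}
For $\kappa\in[0,1]$ the number $\ln(1+t\kappa)$ is at most $\ln(1+t)$ and at most $t\kappa$, so
\begin{equation*}
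\ln(1+t\kappa)\le\kappa\ln(1+t)+(1-\kappa)t\kappa\le\kappa\ln t+\frac1t+t\kappa(1-\kappa).
\end{equation*}
Thus $z(T)\le\sqrt m\,\big(2+\tr(T-T^2)\big)$. The trace is the variance of the number of points in a block, and it is bounded in the standard way. Since $S^\phi$ is a projection,
\begin{align*}
\tr(T-T^2)=\sum_{x\in B_0}\sum_{y\in\mathbb{Z}\setminus B_0}S^\phi(x,y)^2
&\le\sum_{d=1}^\infty\frac{2\min(d,m)}{\pi^2d^2}\\
&\le\frac2{\pi^2}(2+\ln m)\le1+\ln m.\qedhere
\end{align*}
\end{proof}

\subsection{Approximate factorization of a typical minor}

Let
\begin{equation*}
Q(X)=\prod_jq(K_{B_j},X\cap B_j).
\end{equation*}

\begin{proposition}
\label{prop:factor}
For every $m$, with probability tending to $1$,
\begin{equation*}
e^{-2R\eta_mN}Q(X_n)\le\det K_{X_n}\le Q(X_n).
\end{equation*}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:window} we may restrict to the event $X_n\subset W$. For every $X\subset W$, repeated use of \eqref{eq:Fischer} gives the upper bound:
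\begin{equation*}
\det K_X\le\det\left(K_X+\tfrac1mI\right)\le Q(X).
\end{equation*}

For the lower bound we estimate the total mass of $Q$. As $\tr K_W\le\tr K=N$ and $t\ge1$,
\begin{equation*}
\sum_{X\subset W,\ |X|=N}Q(X)\le\sum_{X\subset W}t^{|X|-\tr K_W}Q(X)=\exp\sum_jz(K_{B_j})\le e^{R\eta_mN+o(N)},
\end{equation*}
where the last step is \eqref{eq:Riemann} for $\Phi=z$, combined with Lemma \ref{lem:mass}. Let $\mathcal{B}$ be the family of $N$-point sets $X\subset W$ with $\det K_X<e^{-2R\eta_mN}Q(X)$. By \eqref{eq:minor} and \eqref{eq:Stirling},
\begin{equation*}
\Prob(X_n\in\mathcal{B})\le e^{o(N)}\sum_{X\in\mathcal{B}}\det K_X\le e^{-2R\eta_mN+o(N)}\sum_{X\in\mathcal{B}}Q(X)\le e^{-R\eta_mN+o(N)},
\end{equation*}
which tends to $0$.
\end{proof}

{\it Note:} The last step is Markov's inequality for a likelihood ratio. It plays the same role in the proof of the Shannon--McMillan--Breiman theorem by Algoet and Cover \cite{AC}.

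\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We first compare the mean of $-\ln q$ with the entropy of the sine process. Set
\begin{equation*}
g_m(\phi)=-\frac1m\,\mathbb{E}_{S^\phi_m}\ln q(S^\phi_m,Y).
\end{equation*}

\begin{lemma}
\label{lem:entropy}
For all $m\ge1$ and $\phi\in[0,\pi]$ we have $0\le\mathfrak{h}_m(\phi)-g_m(\phi)\le\eta_m$. If $0<\phi<\pi$, then $\mathfrak{h}(\phi)\ge\frac\phi\pi\ln\frac\pi\phi>0$.
\end{lemma}

\begin{proof}
Let $T=S^\phi_m$, and let $p$ be the law of the process with kernel $T$. Since $\mathbb{E}_T|Y|=\tr T$,
\begin{equation*}
m\big(\mathfrak{h}_m(\phi)-g_m(\phi)\big)=\mathbb{E}_T\ln\frac{q(T,Y)}{p(Y)}=\mathbb{E}_T\ln\frac{t^{|Y|-\tr T}q(T,Y)}{p(Y)}.
\end{equation*}
The middle expression is nonnegative, because $p(Y)\le\det T_Y\le q(T,Y)$. The last one is at most $z(T)\le m\eta_m$, by Jensen's inequality and Lemma \ref{lem:mass}.

By \eqref{eq:Fischer} we also have $p(Y)\le\det T_Y\le(\phi/\pi)^{|Y|}$. As $\mathbb{E}_T|Y|=m\phi/\pi$, this gives $\mathfrak{h}_m(\phi)\ge\frac\phi\pi\ln\frac\pi\phi$ for every $m$.
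\end{proof}

{\it Note:} Positivity of the entropy of stationary determinantal processes is well known; see \cite{ST,LS}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let
\begin{equation*}
L_m=\int_0^Rg_m(\phi(u))\,du,\qquad L=\int_0^R\mathfrak{h}(\phi(u))\,du.
\end{equation*}
By Lemma \ref{lem:entropy} and bounded convergence, $L_m\to L$ as $m\to\infty$. Given $\varepsilon>0$, fix $m$ with $|L_m-L|+2R\eta_m<\varepsilon$. Proposition \ref{prop:LLN} with $f=-\ln q$ shows that $-\frac1N\ln Q(X_n)\to L_m$ in probability. Together with Proposition \ref{prop:factor}, this gives
\begin{equation*}
\Prob\left(\left|-\frac1N\ln\det K_{X_n}-L\right|<\varepsilon\right)\longrightarrow1.
\end{equation*}
Since $\varepsilon$ is arbitrary and $\sqrt n/N\to c$, it follows from \eqref{eq:minor} and \eqref{eq:Stirling} that
\begin{equation*}
-\frac1{\sqrt n}\ln\mathbb{P}^n_N\big(\lambda^{(n)}\big)\longrightarrow\frac Lc\qquad\text{in probability.}
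\end{equation*}
Here $\lambda^{(n)}$ has law $\mathbb{P}^n_N$, so it remains to evaluate $L$. By \eqref{eq:phi} and Lemma \ref{lem:entropy}, the function $\mathfrak{h}(\phi(u))$ is positive for $(1-c)^2<u<(1+c)^2$ and zero elsewhere. This interval lies in $(0,R)$, so $L>0$. The substitution $u=1+ca$ carries it to $c-2<a<c+2$ and turns $L/c$ into the integral \eqref{eq:Hc}.
\end{proof}

\end{document}
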